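\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Window of Current Reversal in the Sawtooth Brownian Ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We determine the direction of transport in a sawtooth ratchet with
slopes $g_1>0>-g_2$, $g_1>g_2$, driven by thermal noise and by a
zero-mean dichotomous force with values $a$ and $-b$. For every
temperature, correlation time and noise variance, we prove that the
current vanishes at exactly one value of $a-b$, and that this value
lies strictly between $0$ and $g_1-g_2$. Outside this window the
current never reverses, and the window cannot be narrowed. Inside it we
obtain either the low-temperature location of a reversal or an explicit
threshold temperature below which none occurs. A strongly asymmetric
sawtooth is shown to reverse at least twice as the correlation time
varies.

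\end{abstract}

\maketitle

Which player is favored in a long \textit{Gambler's Ruin} game is
decided by a single number, the product of the odds along the chain of
states \cite{feller}. Cheng, Jalil and Lee \cite{cheng} extended this
picture to a Brownian ratchet driven by two-state noise. They obtained
the current of a discretized ratchet from matrix recursions and
evaluated it for a sawtooth potential. In this paper we show that the
direction of the current is again decided by one number, a multiplier
of a $3\times3$ matrix, and we find its position relative to unity by
inequalities that hold for all parameter values.

The model is a standard one in the theory of ratchets
\cite{reimann,magnasco,astumian,doering}:
\begin{equation}\label{eq:sde}
 \gamma\dot x=-V'(x)+z(t)+\xi(t),\qquad
 \langle\xi(t)\xi(s)\rangle=2\gamma\beta^{-1}\delta(t-s),
\end{equation}
where $\beta=1/k_BT$. The force $z(t)$ is a Markov process with values
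$a>0$ and $-b<0$, mean zero and correlation time $\tau_c$. The periodic
potential rises to a height $h$ with slope $g_1$ and falls back with
slope $-g_2$. By reflection we may take $g_1\ge g_2$. The asymmetries of
the noise and of the potential are measured by
\begin{equation}
 c=a-b=\frac{\langle z^3\rangle}{\langle z^2\rangle},\qquad
 d=g_1-g_2=\frac{\int V'^3dx}{\int V'^2dx}.
\end{equation}
We also write $\Delta=g_1+g_2$ and, when $d>0$, $\vartheta=c/d$.

Chialvo and Millonas \cite{chialvo} showed that temporal and spatial
asymmetry can compete. Kula, Czernik and {\L}uczka \cite{kula} found
that this competition reverses the current of Eq.~(\ref{eq:sde}) at a
critical temperature. The sawtooth can be solved exactly
\cite{astumian,kula,roberts}, but at $T>0$ the solution involves the
roots of cubic equations and a large linear system, and its sign has
been studied through plots and limits. Compact formulas exist at $T=0$
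\cite{bena}, and a perturbation series exists for general potentials
\cite{zhen}. Symmetric dichotomous noise is commonly said to give no
reversal in a sawtooth (see e.g.\ Ref.~\cite{tammelo}), though we know
of no proof covering all $T$ and $\tau_c$. Some restriction is needed,
since several reversals occur with three-state noise \cite{tammelo} or
with several hills per period \cite{kostur}. From their plots, the
authors of Ref.~\cite{cheng} inferred two further properties: a
threshold temperature below which no $\tau_c$ reverses the current, and
a monotonic zero-current curve.

Our aim is to replace these observations by theorems. We first reduce
the zero-current condition to an equation for the multiplier. Next we
compare the zero-current state on the two flanks at equal heights of the
potential. This gives the main result, Eq.~(\ref{eq:main}). We then
prove that the threshold exists and show that monotonicity fails for
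some sawtooth shapes. Apart from the Perron--Frobenius theorem, the only
tool is Descartes' rule for exponential sums \cite{polya}: the number of
real zeros of a nonzero sum $\sum_k c_ke^{\sigma_kv}$, counted with
multiplicity, is at most the number of sign changes of the $c_k$ when
the $\sigma_k$ are in increasing order.

We start by rescaling $x\to\beta x$ and $t\to\beta t/\gamma$. Forces are
unchanged, the diffusion constant becomes $1$, and the barrier height
and switching rate become
\begin{equation}
 H=\beta h,\qquad \lambda=\frac{\gamma}{\beta\tau_c}.
\end{equation}
From now on $0\le V\le H$ and $g(x)=V'(x)$. Integrals over $x$ extend
over one period. The stationary densities $P_\pm$ of the two noise
states carry the fluxes $j_+=(a-g)P_+-P_+'$ and $j_-=-(b+g)P_--P_-'$,
with $j_+'=-j_-'=-\lambda(aP_+-bP_-)/(a+b)$. This linear problem has a
unique normalized periodic solution, which depends continuously on the
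parameters. The current is $J=j_++j_-$. The continuous functions
\[
 \phi=e^V(P_++P_-),\qquad p=e^V(aP_+-bP_-),\qquad \psi=e^V(aj_+-bj_-)
\]
satisfy
\begin{equation}\label{eq:sys}
 \phi'=p-Je^V,\qquad p'=ab\,\phi+\kappa p-\psi,\qquad
 \psi'=g\psi-\lambda p,
\end{equation}
with $\kappa=c$. The proof will need the larger family
\begin{equation}
 \kappa(x)=c+\epsilon\,(g-d)=c+\epsilon\,\frac{g_1g_2}{g},
 \qquad 0\le\epsilon\le1,
\end{equation}
in which $\epsilon=0$ is the physical case. For $J=0$ and
$w=(\sqrt{\lambda ab}\,\phi,\sqrt\lambda\,p,-\psi)^T$,
Eq.~(\ref{eq:sys}) reads
\begin{equation}\label{eq:A}
 w'=Aw,\qquad
 A=\begin{pmatrix}0&\sqrt{ab}&0\\ \sqrt{ab}&\kappa&\sqrt\lambda\\
 0&\sqrt\lambda&g\end{pmatrix}.
\end{equation}
Let $A_1$ and $A_2$ be the values of $A$ on the rising and falling
flanks. The transfer matrix over one period is
$M=e^{HA_2/g_2}e^{HA_1/g_1}$. It is similar to a positive definite
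matrix, so its eigenvalues are $\mu_+\ge\mu_0\ge\mu_->0$.

We use the familiar sign structure of tridiagonal systems
\cite{schwarz}. If $w\ne0$ has nonnegative entries at some point, it has
positive entries at all later points, and $\phi$ increases strictly
there. If its signs are $(+,-,+)$, zeros allowed, the same holds
strictly at all earlier points, and $\phi$ decreases strictly there. The
Perron--Frobenius theorem, applied to $M$ and to $M^{-1}$ with the sign
of $p$ changed, shows that $\mu_\pm$ are simple and that
$\mu_+>1>\mu_-$. Hence Eq.~(\ref{eq:A}) has a nonzero periodic solution
if and only if $\mu_0=1$. Such a solution must avoid both sign patterns
and their negatives. Thus $\phi\psi>0$ everywhere, and we take
\begin{equation}\label{eq:pos}
 \phi>0,\qquad\psi>0 .
\end{equation}
The multiplier $\mu_0$ takes the place of the product of odds in the
ruin problem.

On each flank the solutions of Eq.~(\ref{eq:A}) are combinations of
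modes $e^{\sigma V}$, where $\sigma$ is a root of
\begin{equation}\label{eq:D}
 D(\sigma)=\frac{ab}{\sigma}+\kappa g-g^2\sigma-\frac{\lambda}{1-\sigma}.
\end{equation}
This function decreases from $+\infty$ to $-\infty$ on each of the
intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. We denote the roots
by $\sigma_-<\sigma_0<\sigma_+$ on flank 1 (rising) and by
$\nu_-<\nu_0<\nu_+$ on flank 2 (falling). Since
$D_1(\sigma)-D_2(\sigma)=\Delta(c-d\sigma)$,
\begin{equation}\label{eq:order}
 \operatorname{sgn}(\sigma_i-\nu_i)=\operatorname{sgn}(c-d\nu_i).
\end{equation}

The exponents in $M$ have eigenvalues $H\sigma_i$ and $-H\nu_i$. The top
eigenvectors of $A_1$ and $A_2$ are both positive, so they are not
orthogonal. Therefore
$\mu_+=\|e^{HA_2/2g_2}e^{HA_1/2g_1}\|^2$ lies between a fixed positive
multiple of $e^{H(\sigma_+-\nu_-)}$ and $e^{H(\sigma_+-\nu_-)}$ itself.
In the same way $\ln\mu_-=H(\sigma_--\nu_+)+O(1)$. Dividing $\det M$ by
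$\mu_+\mu_-$ gives
\begin{equation}\label{eq:largeH}
 \ln\mu_0=H(\sigma_0-\nu_0)+O(1)
\end{equation}
as $H\to\infty$ with the other parameters fixed.

We now examine the periodic solution, assuming $\mu_0=1$ and
$(c,d)\ne(0,0)$. On both flanks we use the height $v=V\in[0,H]$ as the
coordinate, write $\partial=d/dv$, and label the flanks by subscripts 1
and 2. Put $\eta=\psi+\lambda\phi$ and $Y=\partial\phi=p/g$. Then
\begin{equation}\label{eq:level}
 \psi=\partial\eta,\quad \lambda\phi=(1-\partial)\eta,\quad
 \lambda Y=\partial(1-\partial)\eta,\quad
 g^2\partial Y=\kappa gY+ab\,\phi-\psi .
\end{equation}
Let $p_b$ and $p_t$ be the values of $p$ at the bottom and the top of
the potential. We shall prove two facts.

\smallskip
(I) \textit{Each of $\eta_1$ and $\eta_2$ is a combination of its three
modes with strictly positive coefficients.}

(II) \textit{The difference $u=\eta_2-\eta_1$ is positive on $(0,H)$.
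Moreover $p_b,p_t\ge0$, and $Y_1>0$ on $(0,H)$.}
\smallskip

To prove (I), choose a flank, with slope $G$, and one of its roots
$\sigma$. Define on the whole line
\begin{equation}\label{eq:Z}
 Z_\sigma=\frac{ab\,\phi}{\sigma}+\frac{\psi}{1-\sigma}+Gp .
\end{equation}
On the chosen flank, $Z_\sigma$ vanishes on the other two modes and
equals $|D'(\sigma)|$ times the $\sigma$-component of $Y$. On the whole
line, Eqs.~(\ref{eq:sys}) and (\ref{eq:D}) give
\begin{equation}
 Z_\sigma'=[G\sigma+\epsilon(g-G)]Z_\sigma
 +(g-G)\left[\frac{(1-\epsilon)\psi}{1-\sigma}
 -\frac{\epsilon\,ab\,\phi}{\sigma}\right].
\end{equation}
The coefficient of $Z_\sigma$ has spatial mean $G(\sigma-\epsilon)$. Let
$\sigma>1$ or $\sigma<0$. By Eq.~(\ref{eq:pos}), the source term on the
other flank has the same sign as this mean, and on the chosen flank it
is zero. The periodic solution of such a scalar equation is negative.
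Hence the two outer modes of $Y_1$, and those of $Y_2$, have negative
coefficients.

The function $f=g_1Y_1+g_2Y_2$ vanishes at $v=0$ and $v=H$, because $p$
is continuous. Its coefficients are negative for all exponents outside
$(0,1)$, so they change sign at most twice. By Descartes' rule the two
zeros are simple and there are no others. Since $f<0$ at $\pm\infty$, we
have $f>0$ on $(0,H)$. The integrals
\[
 I_0=\int_0^HY\,dv=[\phi]_0^H,\qquad
 I_1=\int_0^He^{-v}Y\,dv=-\lambda^{-1}[e^{-v}\psi]_0^H
\]
are the same on both flanks. Thus $\Delta I_0=\int f\,dv$ and
$\Delta I_1=\int e^{-v}f\,dv$, which gives
\begin{equation}\label{eq:I}
 0<e^{-H}I_0<I_1<I_0 .
\end{equation}
As $I_0>0$, the middle coefficient of each $Y_k$ is positive. The
coefficients of $\eta$ are those of $Y$ times
$\lambda/[\sigma(1-\sigma)]$, and (I) follows.

To prove (II), note that $\eta$ and $\psi$ are continuous in $x$, so
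$u=\partial u=0$ at $v=0$ and $v=H$. At these two points
Eq.~(\ref{eq:level}) gives
\begin{equation}\label{eq:ends}
 \partial^2u=\lambda\Delta\,p/(g_1g_2).
\end{equation}
Integrate the last relation in Eq.~(\ref{eq:level}) over $[0,H]$, once
with weight $1$ and once with weight $e^{-v}$, and subtract flank 2 from
flank 1. The terms containing $\epsilon$ cancel, leaving
\begin{align}
 U_0&\equiv\frac{ab}{\lambda}\int_0^Hu\,dv
   =\Delta\,[\,cI_0+p_b-p_t\,],\label{eq:U0}\\
 U_1&\equiv\int_0^He^{-v}u\,dv
   =\Delta\,[\,(d-c)I_1-p_b+e^{-H}p_t\,].\label{eq:U1}
\end{align}
By (I) and Eq.~(\ref{eq:order}), $u>0$ near $+\infty$ if $c<d\nu_+$, and
$u>0$ near $-\infty$ if $c>d\nu_-$. At least one of these conditions
holds. Being a nonzero sum of at most six exponentials, $u$ has at most
five real zeros, and four of them are the double zeros at $0$ and $H$.
If there is no fifth, then $u>0$ on $(0,H)$. If there is a fifth zero
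$v_0$, then $u$ has opposite signs at $\pm\infty$, and there are two
cases.

In the first case $c\le d\nu_-$, so $c<0$ and $(v-v_0)u\ge0$. We must
exclude $v_0>0$, which by Eq.~(\ref{eq:ends}) would imply $p_b\le0$. If
$0<v_0<H$, then also $p_t\ge0$, so $U_0<0<U_1$. This contradicts
$\int(e^{-v}-e^{-v_0})u\,dv\le0$. If $v_0\ge H$, then $u\le0$ on
$[0,H]$. This contradicts
\[
 U_0+e^HU_1=\Delta\,[-c(e^HI_1-I_0)+de^HI_1-(e^H-1)p_b]>0 .
\]

In the second case $c\ge d\nu_+$, so $c>d$ and $(v_0-v)u\ge0$. We must
exclude $v_0<H$, which would imply $p_t\le0$. If $0<v_0<H$, then also
$p_b\ge0$, so $U_1<0<U_0$. This contradicts
$\int(e^{-v}-e^{-v_0})u\,dv\ge0$. If $v_0\le0$, then $u\le0$ on $[0,H]$.
This contradicts
\[
 U_0+U_1=\Delta\,[c(I_0-I_1)+dI_1-(1-e^{-H})p_t]>0 .
\]

Thus $u>0$ on $(0,H)$ in all cases, and Eq.~(\ref{eq:ends}) gives
$p_b,p_t\ge0$. The function $e^{-\sigma_0v}Y_1$ is strictly concave and
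nonnegative at both ends, so it is positive in between. This proves
(II).

Facts (I) and (II) fix the sign of any integral of $u$ against
$q(\partial)(\eta_1+\eta_2)$ when the polynomial $q$ is a square. We use
this three times. First, multiply the last equation of (\ref{eq:sys}) by
$\psi$ and integrate, using the middle equation to evaluate
$\int p\psi\,dx$. This yields
\begin{equation}\label{eq:E1}
 \lambda\!\int\!\kappa p^2dx=\int\! g\psi^2dx
 =\int_0^H(\psi_1^2-\psi_2^2)\,dv
 =\int_0^Hu\,\partial^2(\eta_1+\eta_2)\,dv>0 .
\end{equation}
Second, put $(\rho,y,k)=e^{-V}(\phi,p,\psi)$. Then $\rho'=y-g\rho$,
$k'=-\lambda y$ and $y'=(\kappa-g)y+ab\rho-k$. Multiply the last
equation by $y$ and integrate. Using
$\lambda\rho=-\partial(e^{-v}\eta)$, we find
\begin{equation}\label{eq:E2}
 \int(g-\kappa)y^2dx=ab\!\int\! g\rho^2dx
 =\frac{ab}{\lambda^2}\int_0^He^{-2v}u\,(1-\partial)^2(\eta_1+\eta_2)\,dv>0 .
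\end{equation}
For $\epsilon=0$ we have $\kappa=c$, and for $\epsilon=1$ we have
$g-\kappa=d-c$. Hence
\begin{equation}\label{eq:nozero}
 \mu_0=1\ \text{ implies }\ c>0\ \text{ if }\epsilon=0,
 \quad\text{and}\quad c<d\ \text{ if }\epsilon=1 .
\end{equation}

Third, define $C_k=\int_0^HY_k(v)Y_k(H-v)\,dv$. By (II), $C_1>0$. The
difference $C_2-C_1$ is the integral of $(Y_2-Y_1)(v)$ against
$(Y_1+Y_2)(H-v)$. Since $\lambda(Y_2-Y_1)=\partial(1-\partial)u$, and
$u$ has double zeros at both ends, integration by parts gives
\begin{equation}\label{eq:C}
 C_2-C_1=\frac1{\lambda^2}\int_0^Hu(v)
 \left[\partial^2(1-\partial)^2(\eta_1+\eta_2)\right](H-v)\,dv>0 .
\end{equation}
These integrals control how $\mu_0$ crosses unity. Place $x=0$ at the
midpoint of a rising flank. Then $A(-x)=A(x)=A(x)^T$, so $w(-x)$ is a
periodic solution of the adjoint equation. The reflection maps each
flank to itself, modulo the period, with $v\to H-v$. First-order
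perturbation theory gives
$\delta\mu_0=\lambda|w(0)|^{-2}\int\delta\kappa\,p(x)p(-x)\,dx$. At
fixed $ab$, and wherever $\mu_0=1$, we therefore have
\begin{equation}\label{eq:trans}
 \frac{\partial\mu_0}{\partial c}
 =\frac{\lambda(g_1C_1+g_2C_2)}{|w(0)|^2}>0,\qquad
 \frac{\partial\mu_0}{\partial\epsilon}
 =\frac{\lambda g_1g_2(C_1-C_2)}{|w(0)|^2}<0 .
\end{equation}

We can now locate $\mu_0$, still assuming $(c,d)\ne(0,0)$. Let
$\epsilon=0$ and $c\le0$. By Eqs.~(\ref{eq:order}) and
(\ref{eq:largeH}), $\mu_0<1$ for large $H$. By Eq.~(\ref{eq:nozero}),
$\mu_0\ne1$ for every $H$. So $\mu_0<1$ for every $H$. The same argument
gives $\mu_0>1$ for $\epsilon=1$ and $c\ge d$. This inequality persists
down to $\epsilon=0$: otherwise, at the largest $\epsilon$ with
$\mu_0=1$, we would have $\partial\mu_0/\partial\epsilon\ge0$, contrary
to Eq.~(\ref{eq:trans}).

From here on $\epsilon=0$. Let $d>0$ and vary $c$ over the real line at
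fixed $ab$. Then $\mu_0-1$ is negative for $c\le0$, positive for
$c\ge d$, and has positive slope at each of its zeros. It therefore has
exactly one zero, $c_*\in(0,d)$.

To pass from $\mu_0$ to $J$, let $w_*$ be the periodic solution at
$c_*$, and let $w$ be the stationary state at $c$. Integrating the
derivative of $w_*(-x)\cdot w(x)$ over a period gives
\begin{equation}
 J\,ab\int e^{V(x)}\phi_*(-x)\,dx=(c-c_*)\int p_*(-x)\,p(x)\,dx .
\end{equation}
Thus $J=0$ at $c_*$, and we may normalize $w_*$ to be the stationary
state there. As $c\to c_*$, the integral on the right tends to
$g_1C_1+g_2C_2>0$, so $J$ has the sign of $c-c_*$ near $c_*$. It cannot
vanish elsewhere, because $J=0$ requires $\mu_0=1$. We have reached the
main result.

\smallskip
\textit{For every sawtooth with $g_1>g_2$, every $T>0$, every
$\tau_c>0$ and every noise variance $ab$, there is a number $c_*$ such
that}
\begin{equation}\label{eq:main}
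 \operatorname{sgn}J=\operatorname{sgn}\ln\mu_0
 =\operatorname{sgn}(a-b-c_*),\qquad 0<c_*<g_1-g_2 .
\end{equation}
\textit{In particular, at all temperatures and correlation times, $J<0$
if $a\le b$, and $J>0$ if $a-b\ge g_1-g_2$.}
\smallskip

The case $a=b$ proves that symmetric dichotomous noise always drives the
particle up the gentle flank. For a symmetric sawtooth we showed that
$J\ne0$ when $c\ne0$, so continuity as $d\to0$ gives
$\operatorname{sgn}J=\operatorname{sgn}c$. The edge $c=d$ is also where
the zero-temperature current of Ref.~\cite{bena} vanishes, for an
untilted potential with $a>g_1$ and $b>g_2$. Equation~(\ref{eq:main})
shows that thermal noise moves this zero strictly inward.

We turn to the interior of the window, $0<\vartheta<1$, at low
temperature. Both flanks have
$D(\vartheta)=(\lambda_*-\lambda)/(1-\vartheta)$, where
\begin{equation}\label{eq:lstar}
 \lambda_*=\frac{1-\vartheta}{\vartheta}\,(ab-g_1g_2\vartheta^2)
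 =\frac{(d-c)(bg_1-ag_2)(ag_1-bg_2)}{c\,d^2}.
\end{equation}
Since $D$ decreases on $(0,1)$, the differences $\vartheta-\nu_0$ and
$\lambda-\lambda_*$ have the same sign. Equations~(\ref{eq:order}) and
(\ref{eq:largeH}) then give
\begin{equation}\label{eq:lowT}
 \operatorname{sgn}J=\operatorname{sgn}(\lambda-\lambda_*)
 \quad\text{for fixed }\lambda\ne\lambda_*\text{ and large enough }H .
\end{equation}
\textit{If $ag_2<bg_1$, the current therefore reverses at every
sufficiently low temperature, at a correlation time
$\tau_c=[1+o(1)]\,\gamma k_BT/\lambda_*$.} For any $\vartheta\in(0,1)$
this happens as soon as $ab>g_1g_2\vartheta^2$, so the window cannot be
narrowed. When $b\ge g_2$, the condition $ag_2<bg_1$ holds throughout
the window. In that case $0<a-b<g_1-g_2$ is necessary and sufficient for
a reversal to exist.

The opposite inequality produces the threshold of Ref.~\cite{cheng}.
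\textit{If $0<\vartheta<1$ and $ag_2>bg_1$, then $J>0$ for all $\tau_c$
whenever $\beta h\ge H_c$, where}
\begin{equation}\label{eq:Hc}
 H_c=\frac{g_2}{b^2}\left[\Delta+\frac{b+g_1}{(1-\vartheta)^2}
 +\frac{2bg_1^2}{(1-\vartheta)(ag_2-bg_1)}\right].
\end{equation}
Here $\lambda_*<0$, so by Eq.~(\ref{eq:lowT}) and continuity in $H$ it
suffices to show that $J=0$ implies $H<H_c$.

The hypothesis gives $b/g_2<a/g_1<\vartheta$. Write $\sigma=\sigma_0$,
$\nu=\nu_0$ and $\delta=\sigma-\nu$. From
$D(s)=(a-gs)(b+gs)/s-\lambda/(1-s)$ and Eq.~(\ref{eq:order}) we obtain
\[
 \sigma<a/g_1,\qquad \nu<b/g_2,\qquad \sigma_-<-b/g_1,\qquad \delta>0 .
\]
Let $W_1=\sigma Z_\sigma$ and $W_2=\nu Z_\nu$, as defined in
Eq.~(\ref{eq:Z}). By (I) these are positive multiples of $e^{\sigma v}$
and $e^{\nu v}$ on their respective flanks. Their difference is
\[
 W_1-W_2=\frac{\delta\,\psi}{(1-\sigma)(1-\nu)}+(g_1\sigma+g_2\nu)p ,
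\]
which is positive at the bottom by (II). Hence $e^{\delta H}<W_1/W_2$ at
the top, and
\begin{equation}\label{eq:Hbound}
 H<\left.\frac{W_1-W_2}{\delta\,W_2}\right|_{\rm top}.
\end{equation}

At the top we have
\begin{equation}\label{eq:top}
 0\le p\le g_1\sigma\phi,\qquad ab\,\phi\le\psi<a(b+g_1)\phi .
\end{equation}
The upper bound on $p$ holds because, by (I), both outer modes of
$Y_1-\sigma\phi_1$ are negative and the middle one is absent. The upper
bound on $\psi$ follows from $Z_{\sigma_-}<0$, $p\ge0$ and
$|\sigma_-|>b/g_1$. For the lower bound on $\psi$, note that $p'\le0$
and $p=0$ at a maximum of $\phi$, so $\eta\ge(ab+\lambda)\max\phi$
there. Since $\eta'=g\psi$, the function $\eta$ is largest at the top,
and the bound follows. Equation~(\ref{eq:top}) now gives
\begin{equation}\label{eq:W}
 W_2>a\phi\,(b-g_2\nu+b\nu)>\frac{ab^2\phi}{g_2},\qquad
 \frac{W_1-W_2}{\delta\,\phi}<\frac{a(b+g_1)}{(1-\vartheta)^2}
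 +\frac{\Delta g_1\sigma^2}{\delta}.
\end{equation}

It remains to bound $\sigma^2/\delta=\sigma+\sigma\nu/\delta$ uniformly
in $\lambda$. The relation $D_2(\nu)=0$ gives $\lambda/(1-\nu)<ab/\nu$,
and we also have $g_2^2\sigma\nu<ab$. Therefore
\[
 \Delta d(\vartheta-\sigma)=D_2(\nu)-D_2(\sigma)
 =\delta\left[\frac{ab}{\sigma\nu}+g_2^2
 +\frac{\lambda}{(1-\sigma)(1-\nu)}\right]
 <\frac{2ab\,\delta}{\sigma\nu(1-\sigma)} .
\]
Since $d(\vartheta-\sigma)>(ag_2-bg_1)/g_1$, it follows that
\[
 \frac{\Delta g_1\sigma^2}{\delta}
 <a\Delta+\frac{2ab\,g_1^2}{(1-\vartheta)(ag_2-bg_1)} .
\]
Together with Eqs.~(\ref{eq:Hbound}) and (\ref{eq:W}), this gives
$H<H_c$.

Finally we compute $c_*$ at high temperature. Let $\ell$ be the physical
period, and let $\beta\to0$ with the potential, $ab$ and
$\omega^2=\gamma\beta\ell^2/\tau_c$ fixed. Rescale the period to $1$.
Then $\lambda$ becomes $\omega^2$, and $g$, $a$, $b$ and $c_*$ are all
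$O(\beta)$; for $c_*$ this follows from Eq.~(\ref{eq:main}). Normalize
the zero-current state by $\max\psi=1$. Equation~(\ref{eq:sys}) gives
\[
 (\omega^2+ab)p+c_*p'-p''=g\psi .
\]
So $p$ and $p'$ are $O(\beta)$, and then $\psi=1+O(\beta)$. It follows
that $p=\zeta+O(\beta^2)$ and $p'=\zeta'+O(\beta^2)$ uniformly, where
$\zeta$ is the periodic solution of $\omega^2\zeta-\zeta''=g$. Hence
$\psi=\bar\psi-\zeta'+O(\beta^2)$ with the constant
$\bar\psi=ab\,\phi(0)$. Because $\int g\,dx=\int g\psi\,dx=0$, we may
replace $\psi$ by $\psi-\bar\psi$ in the first equality of
Eq.~(\ref{eq:E1}). Thus
\begin{equation}
 \frac{c_*}{d}\to\Theta(\omega)
 =\frac{\int g\zeta'^2dx}{d\,\omega^2\int\zeta^2dx}.
\end{equation}

Let $l_1<l_2$ be the fractions of the period occupied by the flanks, and
put
\[
 x_k=\frac{\omega l_k}{2},\quad S=\coth x_1+\coth x_2,\quad
 m=\frac1{x_1}+\frac1{x_2},\quad
 K(x)=\frac{\coth x}{2x}-\frac1{2\sinh^2x}.
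\]
On flank $k$ we have
$\zeta'=\mp(\Delta/\omega S)\sinh(\omega r)/\sinh x_k$, where $r$ is
measured from the midpoint and the upper sign refers to flank 1. Using
$\omega^2\int\zeta^2dx=\int g\zeta\,dx-\int\zeta'^2dx$, we obtain
\begin{equation}\label{eq:Theta}
 \Theta=\frac{x_1+x_2}{x_2-x_1}\;
 \frac{K(x_1)-K(x_2)}{S(S-m)-m\,[x_1K(x_1)+x_2K(x_2)]} .
\end{equation}
Its limits are
\begin{equation}\label{eq:limits}
 \Theta(0^+)=\frac{2l_1l_2}{1+2l_1l_2},\qquad \Theta(\infty)=0,\qquad
 \lim_{l_1\to0}\Theta(2/l_1)
 =\frac{K(1)}{(1+\coth1)\coth1-K(1)-\frac12}>0 .
\end{equation}

For small $l_1$ we can therefore choose $\vartheta$ with
$\Theta(0^+)<\vartheta<\Theta(2/l_1)$. Then $\vartheta-\Theta$ is
positive, negative and positive at three increasing values of $\omega$,
and Eq.~(\ref{eq:main}) transfers these signs to $J$. \textit{For a
sufficiently asymmetric sawtooth and such a noise, the current reverses
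at least twice as $\tau_c$ varies, at every sufficiently high
temperature.} Since $\Theta$ does not depend on $ab$, we may also take
$ab<g_1g_2\vartheta^2$. The double reversal thus occurs even in the
regime that has a threshold temperature, and the zero-current set is
then not a monotonic curve.

The example of Ref.~\cite{cheng} has $a=0.6$, $b=0.252$, $g_1=3$ and
$g_2=1.5$. Here $ag_2>bg_1$ and $\vartheta=0.232<\Theta(0^+)=4/13$. Our
results prove that its current is negative for slow noise at high
temperature, and positive for all $\tau_c$ at low temperature, as
reported there.

Note that no approximation enters Eq.~(\ref{eq:main}), but its proof
uses the two constant slopes in an essential way. The constant $H_c$ is
not optimized. We have not bounded the number of reversals in $\tau_c$
from above, nor decided whether the zero-current curve is monotonic for
the particular slopes of Ref.~\cite{cheng}.

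In conclusion, the sawtooth ratchet under dichotomous and thermal noise
has a unique critical value of $a-b$, and it can reverse only when
$0<a-b<g_1-g_2$. This window is sharp. Within it, the sign of
$ag_2-bg_1$ decides whether cooling leaves a reversal at
$\tau_c\simeq\gamma k_BT/\lambda_*$ or removes all reversals below a
threshold. The comparison of the two flanks at equal height may also be
useful for other ratchets whose stationary equations are tridiagonal.

\end{document}
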